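\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Concavity of survival probability]{Concavity and superharmonicity of survival probability for symmetric L{\'e}vy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a symmetric L{\'e}vy process in $\R$ whose L{\'e}vy density is log-convex on $(0,\infty)$. We prove that for every $t>0$ the survival probability $P^x(\tau_{(-a,a)}>t)$ is concave on the whole interval $(-a,a)$. If $X$ is a Brownian motion in $\R^d$ subordinated by a subordinator with a log-convex L{\'e}vy density, we prove that $P^x(\tau_D>t)$ is superharmonic in every open set $D$. Both results cover all isotropic stable processes. For general unimodal processes we show that the interval $(-a/2,a/2)$ in Kulczycki's mid-concavity theorem cannot be enlarged.
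\end{abstract}

\maketitle

\section{Introduction}
This paper is about the shape, at a fixed time, of the survival probability of a symmetric L{\'e}vy process $X$ in $\R^d$. For an open set $D\subset\R^d$ we write $\tau_D=\inf\{t\ge0:\,X_t\notin D\}$ and
$$
\psi_t^D(x)=P^x(\tau_D>t),\qquad t>0,\ x\in\R^d.
$$
We begin with the result on the line.

\begin{theorem}
\label{main1}
Let $X$ be a symmetric L{\'e}vy process in $\R$ whose L{\'e}vy measure has a density which is positive and log-convex on $(0,\infty)$. Let $D=(-a,a)$, $a>0$. Then for every $t>0$ the function $\psi_t^D$ is concave on $(-a,a)$.
\end{theorem}

In higher dimensions concavity is replaced by superharmonicity with respect to the classical Laplacian, and the set $D$ can be arbitrary.

\begin{theorem}
\label{main2}
Let $X_t=W_{S_t}$, where $W$ is a Brownian motion in $\R^d$, $d\ge1$, and $S$ is an independent subordinator whose L{\'e}vy measure has a positive, log-convex density on $(0,\infty)$. Then for every open set $D\subset\R^d$ and every $t>0$ the function $\psi_t^D$ is superharmonic in $D$.
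\end{theorem}

\begin{remark}
The L{\'e}vy measures may be finite or infinite, $X$ may have a Gaussian part, and $S$ may have a drift. Completely monotone functions are log-convex. Hence Theorem \ref{main2} applies whenever the Laplace exponent of $S$ is a non-affine complete Bernstein function, in particular to isotropic stable, relativistic stable and geometric stable processes. Theorem \ref{main1} also applies to processes which are not subordinate Brownian motions. An example is the L{\'e}vy density $\max(|y|^{-1-\alpha_1},|y|^{-1-\alpha_2})$, $0<\alpha_1<\alpha_2<2$.
\end{remark}

T. Kulczycki \cite{K2016} considered all isotropic, pure jump, unimodal L{\'e}vy processes with an infinite L{\'e}vy measure. He proved that $\psi_t^{(-a,a)}$ is \emph{mid-concave}, that is, concave on $(-a/2,a/2)$. He proved the same along the direction $e_1=(1,0,\ldots,0)$ in cylinders $(-a,a)\times F$, where $F\subset\R^{d-1}$ is a bounded Lipschitz domain. For stable processes in intervals and boxes this goes back to R. Ba{\~n}uelos, T. Kulczycki and P. M{\'e}ndez-Hern{\'a}ndez \cite{BKM2006}. One would like to have concavity on $(-a,a)$ under the assumptions of \cite{K2016} alone. Our third theorem shows that this is false, and that the constant $1/2$ is optimal in every dimension. It also rules out some natural extensions of Theorems \ref{main1} and \ref{main2}.

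\begin{theorem}
\label{main3}
{\rm(i)} Let $d\ge1$, $t>0$ and $0<a/2<b<a$. There are an isotropic, pure jump, unimodal L{\'e}vy process in $\R^d$ with an infinite L{\'e}vy measure and a ball $F\subset\R^{d-1}$ centred at $0$ such that for $D=(-a,a)\times F$ (for $D=(-a,a)$ if $d=1$) the function $y\mapsto\psi_t^D(ye_1)$ is not concave on $(-b,b)$.

{\rm(ii)} Theorem \ref{main1} fails if ``log-convex'' is replaced by ``convex''. Theorem \ref{main2} fails for general subordinators, already when $D$ is an interval. In both cases there are counterexamples with an infinite L{\'e}vy measure.

{\rm(iii)} Let $X$ be the isotropic $\alpha$-stable process in $\R^d$, $d\ge3$, $0<\alpha<2$, and let $t>0$. There are $a>0$ and a bounded Lipschitz domain $F\subset\R^{d-1}$ containing $0$ such that for $D=(-a,a)\times F$ the function $y\mapsto\psi_t^D(ye_1)$ is not concave on $(-a,a)$.
\end{theorem}

Earlier work on concavity up to the boundary deals mainly with stationary problems. It was conjectured in \cite{BKM2006} that the first Dirichlet eigenfunction of the $\alpha$-stable process in an interval is concave. This was proved for $\alpha=1$ in \cite{BK2004}, for $2/\alpha\in\mathbb N$ in \cite{KS2014}, \cite{BD2015}, and for $\alpha\in(1,2)$ in \cite{AJ2024}. The conjecture was recently settled by N. De Nitti, X. Fern{\'a}ndez-Real, F. Grube and H. Prasad \cite{DFGP2026}, and theirs is the closest result to ours. They showed that in any open set the first eigenfunction $\vp_1$ of $\phi(-\Delta)$, where $\phi$ is a non-affine complete Bernstein function, satisfies $-\Delta\vp_1\ge\phi^{-1}(\lambda_1)\vp_1$. Power concavity of the mean exit time of stable processes from convex domains is established in \cite{LSZ2026}.

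The first eigenfunction describes $\psi_t^D$ only in the limit $t\to\infty$. Theorems \ref{main1} and \ref{main2} hold at every finite time, which to our knowledge is new even for stable processes in an interval, and they do not require complete monotonicity. In Section 6 we deduce concavity and superharmonicity of $\vp_1$ for our larger classes of processes. We do not recover the quantitative bound of \cite{DFGP2026}. We also do not claim that log-convexity is necessary, and we leave open the case $d=2$ of Theorem \ref{main3}(iii).

The proof in \cite{DFGP2026} factorizes the symbol of the eigenvalue equation. We argue instead by induction on the number of steps of a random walk. For Theorem \ref{main2} we find a family of inequalities which is preserved by each step and implies superharmonicity. For Theorem \ref{main1} we bound the second derivative in space by the decrement in time near the endpoints, and elsewhere we use a reflection argument in the spirit of \cite{K2016}. The use of log-convexity through monotone ratios is classical in renewal theory, see e.g. \cite{B1980}.

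Section 2 reduces Theorems \ref{main1} and \ref{main2} to random walks. These theorems are proved in Sections 3 and 4, and Theorem \ref{main3} in Section 5. Section 6 contains the applications.

\section{Preliminaries}

A bounded function is \emph{superharmonic} in $D$ if it is lower semicontinuous in $D$ and, for each closed ball in $D$, its value at the centre is at least its mean over the ball. On an interval this is the same as concavity. For continuous $u$ it is equivalent to $\Delta u\le0$ in the sense of distributions.

Sums and mixtures of log-convex functions are log-convex. Let $\nu$ be positive and log-convex on a half-line, and integrable at infinity. Then $\nu$ is decreasing, and $y\mapsto\nu(y+z)/\nu(y)$ is nondecreasing for each $z>0$. If $\nu$ is also $C^1$, then $-\nu'/\nu$ is positive and nonincreasing. Consequently, for $R\in(0,\infty]$,
\begin{equation}
\label{ratio}
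y\mapsto\frac{-\nu'(y)}{\int_y^{y+R}\nu(z)\,dz}\quad\text{is nonincreasing.}
\end{equation}

Let $X$ be a compound Poisson process with rate $\Lambda$ and a symmetric jump density $j$. Put $Qu=j*u$ and
\begin{equation}
\label{un}
u_0=\1_D,\qquad u_{n+1}=\1_D\,Qu_n.
\end{equation}
The functions $u_n$ take values in $[0,1]$ and are continuous in $D$. Conditioning on the number of jumps gives
\begin{equation}
\label{series}
\psi_t^D=e^{-\Lambda t}\sum_{n=0}^\infty\frac{(\Lambda t)^n}{n!}\,u_n.
\end{equation}
If $D=(-1,1)$ and $j$ is nonincreasing on $(0,\infty)$, then each $u_n$ is even and nonincreasing on $[0,\infty)$, because convolution preserves symmetric unimodality.

The next lemma lets us pass from compound Poisson processes to general ones, with no regularity assumption on $D$. We write $D_\eps=\{x:\,\dist(x,D^c)>\eps\}$.

\begin{lemma}
\label{approx}
Let $D\ne\R^d$ be open and $t>0$. Let $X$ be a L{\'e}vy process, and let $X^n$ be compound Poisson processes whose characteristic exponents converge pointwise to that of $X$. Suppose that for all $n$ and $\eps>0$ the survival probability of $X^n$ in $D_\eps$ at time $t$ is superharmonic in $D_\eps$. Then $\psi_t^D$ is superharmonic in $D$.
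\end{lemma}
\begin{proof}
For a path $\omega$ put $\Gamma(\omega)=\inf_{s\le t}\dist(\omega_s,D^c)$. As $\eps\downarrow0$, the times $\tau_{D_\eps}$ increase to some $\tau\le\tau_D$. By quasi-left-continuity $X_\tau\notin D$ a.s. on $\{\tau<\infty\}$, so $\tau=\tau_D$ a.s. Hence $\psi_t^D(x)=P^x(\Gamma(X)>0)$. Thus $\psi_t^D$ is the increasing limit, as $\delta\downarrow0$, of the continuous functions
$$
G_\delta(x)=E^x\min(\Gamma(X)/\delta,1).
$$
In particular it is lower semicontinuous.

The processes $X^n$ converge weakly to $X$ in the Skorokhod topology \cite[Corollary VII.3.6]{JS2003}. The functional $\Gamma$ is continuous at every path which does not jump at time $t$. Therefore
$$
G_\delta(x)=\lim_{n\to\infty}\frac1\delta\int_0^\delta P^x(\Gamma(X^n)>\eps)\,d\eps.
$$
Since $X^n$ takes finitely many values on $[0,t]$, the integrand is the survival probability of $X^n$ in $D_\eps$. By bounded convergence $G_\delta$ satisfies the mean value inequality for closed balls in $D_\delta$. It remains to let $\delta\downarrow0$.
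\end{proof}

\section{The concavity on an interval}

In this section $D=(-1,1)$. Until the proof of Theorem \ref{main1}, the jump density $j=\nu$ is an even probability density which is positive, log-convex and $C^2$ on $[0,\infty)$. We put $\theta=\int_{-1}^1\nu$.

Let $u\ge0$ be even, concave on $D$ and zero outside $D$. For $x\in D$ put
$$
f_x(y)=2u(x)-u(x+y)-u(x-y),\qquad y\ge0.
$$
The distributional second derivative of $\nu$ consists of the integrable function $\nu''\ge0$ and an atom at $0$, and it has total mass zero. Hence $Qu\in C^2(D)$ and
\begin{equation}
\label{second}
-(Qu)''(x)=\int_0^\infty\nu''(y)f_x(y)\,dy,\qquad x\in D.
\end{equation}
The following lemma will give $f_x\ge0$ for $u=u_n$ and $|x|\le2/3$.

\begin{lemma}
\label{third}
For all $n\ge0$ we have $2u_n(2/3)\ge u_n(0)$.
\end{lemma}
\begin{proof}
We show that $G_n(x)=u_n(x+2/3)+u_n(x-2/3)-u_n(x)$ is nonnegative on $\R$. If $|x|\ge1/3$, then $\bigl||x|-2/3\bigr|\le|x|$, and $G_n(x)\ge0$ because $u_n$ is even and nonincreasing on $[0,\infty)$. If $|x|<1/3$, then $x$ and $x\pm2/3$ belong to $D$, so $G_0(x)=1$ and $G_{n+1}(x)=QG_n(x)$. The claim follows by induction. Now take $x=0$.
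\end{proof}

The main step is the following inequality near the endpoints.

\begin{proposition}
\label{key}
Let $u\ge0$ be even, concave on $D$ and zero outside $D$. Let $0<h\le1/3$ and $x=-1+h$. Define $k>0$ by
\begin{equation}
\label{kdef}
k^2\int_h^{1+h}\nu(y)\,dy=-\nu'(h).
\end{equation}
Then
$$
-(Qu)''(x)\ge k^2\bigl(\theta u(x)-Qu(x)\bigr).
$$
\end{proposition}
\begin{proof}
Put $f=f_x$ and
$$
T(y)=\int_y^1\nu(z)\,dz,\qquad g(y)=-\nu'(y)-k^2T(y),\qquad y\ge0.
$$
Note that $-T$ is nonnegative and nondecreasing on $[1,\infty)$. We have $f(0)=0$, $f(\infty)=2u(x)$ and $\int_0^\infty\nu f=u(x)-Qu(x)$. Integration by parts and (\ref{second}) give
$$
-(Qu)''(x)=-\int\nu'\,df,\qquad\theta u(x)-Qu(x)=\int T\,df.
$$
So we have to show that $\int g\,df\ge0$. By (\ref{ratio}) with $R=1$ and (\ref{kdef}), the function $-\nu'(y)-k^2\int_y^{y+1}\nu$ is nonnegative for $y\le h$ and nonpositive for $y\ge h$. It follows that
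\begin{align}
\label{g1}
g(y)&\ge0&&\text{for }y\in[0,h]\cup[1,\infty),\\
\label{g2}
g(y)&\le-k^2T(1+y)&&\text{for }y\ge h.
\end{align}

By concavity of $u$, the function $f$ is nondecreasing on $[0,h]$, including its possible jump at $h$. For $y\ge h$ we have $f(y)=2u(x)-v(y)$, where $v(y)=u(x+y)$. In view of (\ref{g1}) it is enough to prove that
$$
I:=-\int_{(h,\infty)}g\,dv\ge0.
$$
This expression is linear in $u$, and $u$ is a mixture, with nonnegative weights, of $\1_D$ and the trapezoids $z\mapsto\min(1-|z|,1-s)_+$, $0\le s<1$. For $u=\1_D$ we get $I=g(2-h)\ge0$.

Let $u$ be a trapezoid, and put $r=1-h-s$ and $q=1-h+s$. On $(h,\infty)$ the function $v$ has slope $1$ for $y<r$, slope $-1$ for $q<y<2-h$, and slope $0$ elsewhere. If $r\le h$, then $q\ge2-3h\ge1$ and $I=\int_q^{2-h}g\ge0$. From now on let $h<r\le1-h$. Then
\begin{equation}
\label{Idef}
I=\int_q^{2-h}g-\int_h^rg,\qquad 2-h-q=r+h,
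\end{equation}
and (\ref{g2}) gives
\begin{equation}
\label{Ilow}
I\ge\nu(q)-\nu(2-h)+k^2\int_q^{2-h}(-T)-k^2\int_{1+h}^{1+r}(-T).
\end{equation}
We put $\eta=1-q=h-s$ and distinguish three cases.

\emph{Case 1: $\eta\le0$.} The intervals $[q,2-h]$ and $[1+h,1+r]$ lie in $[1,\infty)$. The first one is longer, and $2-h\ge1+r$. Hence $I\ge0$ by (\ref{Ilow}).

\emph{Case 2: $0<k\eta\le\sqrt2$.} Since $\eta\le h$, (\ref{Ilow}) implies
$$
I\ge\nu(q)-\nu(2-h)-k^2\int_0^\eta\bigl(T(1-z)+T(1+z)\bigr)\,dz.
$$
For $0<z<\eta$ we have $T(1-z)+T(1+z)\le z\,(\nu(q)-\nu(2-h))$. As $k^2\eta^2/2\le1$, we get $I\ge0$.

\emph{Case 3: $k\eta>\sqrt2$.} We have $h\ge\eta$ and $r-h=1-3h+\eta\ge\eta$, so
\begin{equation}
\label{large}
kh>\sqrt2,\qquad k(r-h)>\sqrt2.
\end{equation}
Keeping $k$ fixed, we regard (\ref{Idef}) as a linear functional $I(\nu)$ of the restriction of $\nu$ to $[h,\infty)$. Since $v(h)=2h$, integration by parts gives, for any $C^1$ function $\omega$,
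\begin{equation}
\label{Ilin}
I(\omega)=\omega(r)+\omega(q)-\omega(h)-\omega(2-h)+k^2\int_h^{2-h}\omega w,
\end{equation}
where $w=v-2h\1_{(h,1)}$. Explicitly,
$$
w(y)=\begin{cases}
y-h,&h<y<r,\\
r-h,&r<y<q,\\
2-3h-y,&q<y<1,\\
2-h-y,&1<y<2-h.
\end{cases}
$$
We split $\nu=\nu_1+\nu_2$ on $[h,\infty)$, where
$$
\nu_1(h)=\nu(h),\qquad-\nu_1'/\nu_1=\max(-\nu'/\nu,\,k).
$$
The function $\nu_1$ is log-convex. The function $\nu_2$ vanishes at $h$ and stays zero as long as $-\nu'/\nu\ge k$. Afterwards $e^{ky}\nu_1(y)$ is constant and $e^{ky}\nu(y)$ is nondecreasing. Thus $e^{ky}\nu_2(y)$ is nonnegative and nondecreasing on $[h,\infty)$.

First we estimate $I(\nu_1)$. Put $N(y)=\int_y^\infty\nu_1$ and $p=-\nu_1'-k^2N$. From $-\nu_1'\ge k\nu_1$ we get $\nu_1\ge kN$, hence $p\ge0$ and $N(y)\le N(h)e^{-k(y-h)}$. By (\ref{ratio}) with $R=\infty$, the ratio $p/N$ is nonincreasing. Therefore $p(y)\le p(h)e^{-k(y-h)}$. Moreover,
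$$
p(h)\le k^2\int_h^{1+h}\nu_2.
$$
Indeed, if $-\nu'(h)\le k\nu(h)$, then $p\equiv0$. Otherwise $\nu_1'(h)=\nu'(h)$, and the bound follows from (\ref{kdef}). When $\nu$ is replaced by $\nu_1$, the function $g$ becomes $p+k^2N(1)$. So (\ref{Idef}) gives
\begin{equation}
\label{I1}
I(\nu_1)\ge2hk^2N(1)-\frac{p(h)}k\ge2hk^2N(1)-k\int_h^{1+h}\nu_2.
\end{equation}

Next, on $(2-2h,2-h)$ we have $w\le h$, and the integral of $w$ over this interval is $h^2/2>k^{-2}$. Since $\nu$ is decreasing,
$$
\nu_2(2-h)\le\nu(2-h)\le k^2\int_{2-2h}^{2-h}\nu w\le hk^2N(1)+k^2\int_{2-2h}^{2-h}\nu_2w.
$$
Combining this with (\ref{Ilin}) for $\omega=\nu_2$ and with (\ref{I1}), we obtain $I(\nu)\ge\int\nu_2\,d\Theta$, where
$$
\Theta(dy)=\delta_r(dy)+\delta_q(dy)+\bigl(k^2w(y)\1_{(h,2-2h)}(y)-k\1_{(h,1+h)}(y)\bigr)\,dy.
$$
By Fubini's theorem,
$$
\int\nu_2\,d\Theta=\int_h^\infty\bigl(e^{kz}\nu_2(z)\bigr)'e^{-kz}\,Y(z)\,dz,\qquad
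Y(z)=\int_{(z,\infty)}e^{-k(y-z)}\,\Theta(dy).
$$
It remains to check that $Y\ge0$ a.e. on $(h,\infty)$.

We have $1+h\le2-2h$, and $kw\ge k(1-2h)\ge kh>1$ on $(1,1+h)$. Hence $\Theta\ge0$ on $(1,\infty)$, and $Y\ge0$ on $[1,\infty)$. Direct integration gives
$$
Y(1)=k(1-h)-2-(kh-1)e^{-k(1-2h)}+e^{-kh}.
$$
On $(h,1)$ we have $w''=-\delta_r-\delta_q$, so both $Y$ and $kw+w'-1$ solve the equation $Y'=kY-\Theta$ there. Comparing their values at $1$, we get
$$
Y(z)=kw(z)+w'(z)-1+Ae^{-k(1-z)},\qquad z\in(h,1)\setminus\{r,q\},
$$
where, by (\ref{large}) and $1-2h\ge h$,
$$
A=2kh-(kh-1)e^{-k(1-2h)}+e^{-kh}\ge2kh-(kh-2)e^{-kh}\ge2\sqrt2-e^{-3}>e.
$$
On $(h,r)$ this yields $Y(z)\ge k(z-h)\ge0$. On $(r,q)$ it yields $Y(z)\ge k(r-h)-1>0$. On $(q,1)$ we have $w(z)\ge1-z$, so with $\zeta=k(1-z)$ we get $Y(z)\ge\zeta-2+e^{1-\zeta}\ge0$. This finishes Case 3 and the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
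First let $X$ be a compound Poisson process with a jump density $\nu$ as above, and let $a=1$. Since $\nu$ is even and decreasing on $(0,\infty)$, we have $u_1\le\theta u_0$. The map $u\mapsto\1_DQu$ is linear and monotone, so
\begin{equation}
\label{decay}
Qu_n(x)=u_{n+1}(x)\le\theta u_n(x),\qquad x\in D,\ n\ge0.
\end{equation}
We show by induction that $u_n$ is concave on $D$. This is clear for $n=0$. Assume it for $u=u_n$.

If $2/3\le|x|<1$, then $u_{n+1}''(x)\le0$ by Proposition \ref{key}, (\ref{decay}) and symmetry. If $|x|<2/3$, then $2u_n(x)\ge u_n(0)=\max u_n$ by Lemma \ref{third}. Hence $f_x(y)\ge0$ when one of the points $x\pm y$ is outside $D$. When both are in $D$, we have $f_x(y)\ge0$ by concavity. So $u_{n+1}''(x)\le0$ by (\ref{second}), and the induction is complete. By (\ref{series}), $\psi_t^D$ is concave on $D$. By scaling the same holds for every $a>0$.

Now let $X$ be as in the theorem, with characteristic exponent
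$$
\beta\xi^2+\int_\R(1-\cos\xi y)\,\nu(y)\,dy,\qquad\beta\ge0.
$$
Fix a smooth probability density $\rho$ supported in $[1,2]$ and put
$$
\nu_n(y)=\int_1^2\nu(|y|+z/n)\rho(z)\,dz+\frac\beta2\,n^3e^{-n|y|}.
$$
The functions $\nu_n$ are integrable, and they are smooth and log-convex on $[0,\infty)$. The first term increases to $\nu$. The second term contributes $\beta\xi^2n^2/(n^2+\xi^2)$ to the characteristic exponent. Hence the exponents of the compound Poisson processes with L{\'e}vy densities $\nu_n$ converge to that of $X$. For $D=(-a,a)$ the nonempty sets $D_\eps$ are again symmetric intervals, so Lemma \ref{approx} applies.
\end{proof}

\section{The superharmonicity}

We normalize $W$ so that its semigroup is $P_r=e^{r\Delta}$. Let $D\subset\R^d$ be open, let $\pi$ be a positive, log-convex probability density on $(0,\infty)$, and put
$$
Qu=\int_0^\infty\pi(r)P_ru\,dr.
$$
Let $\mathcal C$ be the set of bounded Borel functions $u\ge0$ which vanish outside $D$ and satisfy
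\begin{equation}
\label{cone}
\int_0^R\pi(r)\bigl(u(x)-P_ru(x)\bigr)\,dr\ge0\qquad\text{for all }x\in D,\ R>0.
\end{equation}

\begin{proposition}
\label{invariance}
If $u\in\mathcal C$, then $v=\1_DQu\in\mathcal C$.
\end{proposition}
\begin{proof}
Fix $R>0$ and put $m=\int_0^R\pi$. For $0<r<R$ let
$$
\omega(s)=1-\frac{\pi(s+r)}{\pi(s)}\,\1_{(R-r,\infty)}(s),\qquad s>0.
$$
By log-convexity $\omega$ is nonincreasing with values in $[0,1]$. So it is a mixture of indicators of intervals $(0,R')$, $R'\le\infty$. Also $\int_0^\infty\omega\pi=m$. Therefore (\ref{cone}) gives
$$
\int_0^\infty\omega(s)\pi(s)P_su\,ds\le mu\qquad\text{in }D.
$$
Adding $\int_0^\infty(1-\omega(s))\pi(s)P_su\,ds$ to both sides, we get
\begin{equation}
\label{pointwise}
v\le mu+\int_R^\infty\pi(s)P_{s-r}u\,ds
\end{equation}
in $D$. Outside $D$ the left side vanishes, so (\ref{pointwise}) holds in all of $\R^d$. Applying $P_r$ gives
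$$
P_rv\le mP_ru+\int_R^\infty\pi(s)P_su\,ds.
$$
We multiply by $\pi(r)$ and integrate over $(0,R)$. This yields
$$
\int_0^R\pi(r)P_rv\,dr\le m\int_0^R\pi(r)P_ru\,dr+m\int_R^\infty\pi(s)P_su\,ds=m\,Qu.
$$
In $D$ the right side equals $mv$, which is (\ref{cone}) for $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $D\ne\R^d$. First let $S$ be a compound Poisson process with jump density $\pi$. Then (\ref{un}) and (\ref{series}) hold with the operator $Q$ above. Clearly $\1_D\in\mathcal C$, so $u_n\in\mathcal C$ for all $n$ by Proposition \ref{invariance}.

Let $0\le\chi\in C_c^\infty(D)$. We have $\|P_r\chi-\chi-r\Delta\chi\|_{L^1}=O(r^2)$. Integrating (\ref{cone}) against $\chi$ and using the symmetry of $P_r$, we obtain
$$
0\le\int_0^R\pi(r)\Bigl(-r\int u_n\Delta\chi\,dx+O(r^2)\Bigr)\,dr.
$$
Dividing by $\int_0^Rr\pi(r)\,dr$ and letting $R\downarrow0$ gives $\int u_n\Delta\chi\le0$. Since $u_n$ is continuous in $D$, it is superharmonic there. By (\ref{series}), so is $\psi_t^D$.

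In general $S$ has a Laplace exponent of the form
$$
\phi(\lambda)=\beta\lambda+\int_0^\infty(1-e^{-\lambda r})\mu(r)\,dr,\qquad\beta\ge0,
$$
with $\mu$ log-convex. The functions $\mu_n(r)=\mu(r+1/n)+\beta n^2e^{-nr}$ are log-convex and integrable, and $\int_0^\infty(1-e^{-\lambda r})\mu_n(r)\,dr\to\phi(\lambda)$. The characteristic exponent of $X$ is $\phi(|\xi|^2)$. So the theorem follows from the first part of the proof and Lemma \ref{approx}.
\end{proof}

\section{The counterexamples}

In parts (i) and (ii) of Theorem \ref{main3} it is enough to find compound Poisson examples with absolutely continuous jumps. Indeed, let $X$ be such a process and let $Z$ be an independent isotropic Cauchy process. Under $P^x$, $x\in D$, the process $X$ takes finitely many values on $[0,t]$, and a.s. none of them lies in the null set $\partial D$. Hence the survival probability of $X+\eps Z$ converges pointwise in $D$ to that of $X$ as $\eps\downarrow0$, and a failure of concavity persists for small $\eps$. Adding $\eps Z$ makes the L{\'e}vy measure infinite. It preserves isotropic unimodality, convexity of the L{\'e}vy density on $(0,\infty)$ when $d=1$, and the property of being a subordinate Brownian motion.

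\begin{proof}[Proof of Theorem \ref{main3}{\rm(i)}]
By scaling we take $a=1$. Let $d=1$, $\Lambda=1$ and $j=\1_{(-1/2,1/2)}$. For $x\in(-1,-1/2)$ we have
$$
u_{n+1}(x)=\int_{-1}^{x+1/2}u_n(z)\,dz,\qquad u_{n+1}'(x)=u_n(x+1/2).
$$
Each $u_n$ is nondecreasing on $(-1/2,0)$, so all $u_n$ are convex on $(-1,-1/2)$. Moreover, $u_1(z)=\min(1,3/2-|z|)$ in $D$, and so $u_2'(z)=-z>0$ on $(-1/2,0)$. Thus $u_3$ is strictly convex on $(-1,-1/2)$. By (\ref{series}) the same is true of $\psi_t^D$, which is therefore not concave on $(-b,b)$.

Let $d\ge2$, and let $F\subset\R^{d-1}$ be the ball with centre $0$ and radius $\eta<1/4$. Take the L{\'e}vy density $|F|^{-1}\1_{\{|z|<1/2\}}$ in $\R^d$, and denote its total mass by $\Lambda$. Then
$$
e^{\Lambda t}\psi_t^D=\sum_{n=0}^\infty\frac{t^n}{n!}K^n1\quad\text{in }D,\qquad
Kf(x)=\frac1{|F|}\int_D\1_{\{|x-z|<1/2\}}f(z)\,dz.
$$
For $x,z\in D$ the indicator lies between those of $\{|x_1-z_1|<\sqrt{1/4-4\eta^2}\}$ and $\{|x_1-z_1|<1/2\}$. Hence, as $\eta\downarrow0$, $e^{\Lambda t}\psi_t^D(ye_1)$ tends to $\sum_nt^nu_n(y)/n!$, where $u_n$ are the one-dimensional functions above. So concavity on $(-b,b)$ fails for small $\eta$.
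\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}{\rm(ii)}]
Let $D=(-1,1)$, $\Lambda=1$ and $j(y)=(1-|y|)_+$, which is convex on $(0,\infty)$. On $(-1,0)$ we have $u_{n+1}''(x)=u_n(x+1)-2u_n(x)$. As $x\downarrow-1$ this tends to $c_n=u_n(0)-2u_n(-1+)$. Here $c_0=-1$ and
$$
c_{n+1}=2\int_0^1(1-2y)u_n(y)\,dy\ge0,
$$
because $u_n$ is nonincreasing on $(0,1)$. Since $u_1(y)=1-y^2/2$ in $D$, we have $c_2=1/6$. Hence $(\psi_t^D)''(-1+)\ge e^{-t}(t^3/36-t)$, which is positive for $t>6$.

Next let $S$ be a Poisson process, so that $j$ is a Gaussian density, and let $D=(0,\infty)$. Each $u_n$ is nondecreasing on $D$, and it is nonconstant for $n\ge1$. Since $j'(0)=0$ and $j'<0$ on $(0,\infty)$,
$$
u_{n+1}''(0+)=\int_0^\infty j''(y)u_n(y)\,dy=-\int_{(0,\infty)}j'\,du_n.
$$
This is zero for $n=0$ and positive for $n\ge1$. So $\psi_t^{(0,\infty)}$ is not concave. As it is the pointwise limit of $\psi_t^{(0,2a)}$ when $a\to\infty$, concavity fails in all sufficiently long intervals.
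\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}{\rm(iii)}]
Let $\nu(z)=C|z|^{-d-\alpha}$ be the L{\'e}vy density of $X$. Suppose that the assertion is false. After a translation, $y\mapsto\psi_t^{(0,2a)\times F}(ye_1)$ is then concave on $(0,2a)$ for all $a>0$ and all bounded Lipschitz domains $F\ni0$.

Fix a ball $F_0\subset\R^{d-1}$ with $0\notin\overline{F_0}$. Let $B_\eta\subset\R^{d-1}$ be the ball with centre $0$ and a small radius $\eta$. Joining these two balls by a thin tube gives a Lipschitz domain. The exit distribution of $X$ from a bounded Lipschitz open set is absolutely continuous \cite{IW1962}, \cite{S2000}. Hence, as the tube shrinks to a segment, the survival probabilities converge to that of $(0,2a)\times(F_0\cup B_\eta)$. Letting then $a\to\infty$, we see that $y\mapsto\psi_t^{U\cup V_\eta}(ye_1)$ is concave on $(0,\infty)$, where
$$
U=(0,\infty)\times F_0,\qquad V_\eta=(0,\infty)\times B_\eta.
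$$

Let $x=ye_1$, $y>0$. By the strong Markov property and the Ikeda--Watanabe formula \cite{IW1962},
$$
\psi_t^{U\cup V_\eta}(x)=P^x(\tau_{V_\eta}>t)+E^x\int_0^{t\wedge\tau_{V_\eta}}\!\!\int_U\nu(z-X_s)\,\psi_{t-s}^{U\cup V_\eta}(z)\,dz\,ds.
$$
By scaling, $\eta^{-\alpha}\tau_{V_\eta}$ has the law of the exit time from $(-y/\eta,\infty)\times B_1$ of the process started at $0$. As $\eta\downarrow0$, this time increases to $\tau^*=\tau_{\R\times B_1}$, which has an exponential moment. For $z\in U$ we have $P^z(\tau_U=t)=0$ and
$$
0\le\psi_s^{U\cup V_\eta}(z)-\psi_s^U(z)\le P^z(X_{\tau_U}\in V_\eta)\to0,\qquad s>0.
$$
So by scaling and dominated convergence,
$$
\lim_{\eta\downarrow0}\eta^{-\alpha}\psi_t^{U\cup V_\eta}(ye_1)=E^0[\tau^*]\,H(y),\qquad H(y)=\int_U\nu(z-ye_1)\psi_t^U(z)\,dz.
$$
Thus $H$ is concave on $(0,\infty)$. It is smooth on $\R$, so $H''(0)\le0$.

On the other hand, for $z'\in F_0$ the function $z_1\mapsto\psi_t^U(z_1,z')$ is positive and nondecreasing on $(0,\infty)$, and it tends to $0$ as $z_1\downarrow0$. Since $\partial_1\nu(z_1,z')$ vanishes at $z_1=0$ and is negative for $z_1>0$, integration by parts gives
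$$
H''(0)=-\int_{F_0}\int_{(0,\infty)}\partial_1\nu(z_1,z')\,d_{z_1}\psi_t^U(z_1,z')\,dz'>0.
$$
This is a contradiction.
\end{proof}

\section{The first eigenfunction and the supremum}

Let $X$ be as in Theorem \ref{main1} or Theorem \ref{main2}, and let $D$ be a bounded open set. Assume that the characteristic exponent $\Psi$ of $X$ satisfies
\begin{equation}
\label{log}
\lim_{|\xi|\to\infty}\frac{\Psi(\xi)}{\log|\xi|}=\infty.
\end{equation}
Then $X$ has bounded, continuous transition densities, and the semigroup of $X$ killed outside $D$ consists of Hilbert--Schmidt operators on $L^2(D)$. It is irreducible, because the L{\'e}vy density is positive. So the first eigenvalue $\lambda_1$ is simple, and it has a positive, bounded, continuous eigenfunction $\vp_1$ with $\|\vp_1\|_2=1$. As in \cite[Section 4]{K2016}, the eigenfunction expansion gives
$$
\lim_{t\to\infty}e^{\lambda_1t}\psi_t^D(x)=\vp_1(x)\int_D\vp_1(y)\,dy,\qquad x\in D,
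$$
and the convergence is bounded. Theorems \ref{main1} and \ref{main2} therefore have the following consequence. For complete Bernstein functions of the Laplacian it is contained in \cite{DFGP2026}.

\begin{corollary}
Assume {\rm(\ref{log})}. If $X$ is as in Theorem \ref{main1} and $D=(-a,a)$, then $\vp_1$ is concave on $(-a,a)$. If $X$ is as in Theorem \ref{main2} and $D$ is a bounded open set, then $\vp_1$ is superharmonic in $D$.
\end{corollary}

Finally, let $X$ be as in Theorem \ref{main1}, started at $0$, and put $M_t=\sup_{s\le t}X_s$. The function $\psi_t^{(0,\infty)}=\lim_{a\to\infty}\psi_t^{(0,2a)}$ is concave, hence continuous, on $(0,\infty)$. By symmetry, $\psi_t^{(0,\infty)}(x)$ lies between $P(M_t<x)$ and $P(M_t\le x)$. So it is the distribution function of $M_t$ on $(0,\infty)$, and we obtain the following result.

\begin{corollary}
Let $X$ be as in Theorem \ref{main1}. Then for every $t>0$ the law of $M_t$ has a nonincreasing density on $(0,\infty)$.
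\end{corollary}

\end{document}
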